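\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{{\bf u}}
\newcommand{\hx}{\hat x}
\newcommand{\hn}{\hat n}
\newcommand{\X}{{\cal X}}
\newcommand{\one}{{\bf 1}}
\begin{document}

\title{Multi-scale Correlation Functions without the Markov Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fusion rules of turbulence have been derived by treating the velocity
increment as a Markov process in scale [J. Davoudi and M. R. Rahimi Tabar,
cond-mat/9907065; J. Friedrich {\it et al.}, Phys. Rev. E {\bf 98}, 023104
(2018)]. In the model of V. Yakhot [Phys. Rev. E {\bf 57}, 1737 (1998)], such
a process cannot be the increment of a homogeneous field, except in the
Burgers limit. We construct a homogeneous, isotropic, incompressible random
field in three dimensions which obeys the four-fifths law and has Yakhot's
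exponents, or any others in a class that includes those of She and Leveque.
For this field we prove the fusion rules at all orders, for any number of
nested scales and any geometry, with explicit amplitudes and a power-law error
bound. We also obtain the first subleading term, and the rules for absolute
moments of real order.

\smallskip
PACS numbers: 47.27.Ak, 47.27.Gs, 47.27.Jv, 02.50.Ey.
\end{abstract}

\maketitle

Velocity fluctuations in the inertial range of fully developed turbulence are
intermittent. The moments $S_p(r)=\langle(\delta_ru)^p\rangle$ of the
longitudinal increment $\delta_ru=\hx\cdot[\bu(r\hx)-\bu(0)]$ scale as
$(r/L)^{\zeta(p)}$, where $L$ is the integral scale and $\zeta(p)$ is
nonlinear. The energy flux $\epsilon$ fixes the third moment through the
four-fifths law, $S_3=-\frac45\epsilon r$ \cite{fri}. Structure functions
probe one scale at a time. The coupling between scales is measured by
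\begin{equation}
{\cal F}_{p,q}(r,R)=\langle(\delta_ru)^p(\delta_Ru)^q\rangle
\end{equation}
and by its analogues with more points. For $r\ll R\ll L$ the fusion rules
\cite{eyink,lp} predict
\begin{equation}
{\cal F}_{p,q}(r,R)\sim S_p(r)S_{p+q}(R)/S_p(R).\label{fusion}
\end{equation}
Benzi, Biferale and Toschi \cite{bbt} found agreement with experiment for
$p,q>1$, up to slowly decaying corrections. They estimated the exponents of
these corrections by combining geometrical ``Ward identities'' with a
multiplicative ansatz. Davoudi and Rahimi Tabar \cite{drt} derived
(\ref{fusion}) from the Galilean invariant part of Yakhot's model \cite{ya},
assuming that $\delta_ru$ is a Markov process in scale \cite{fp}.
J. Friedrich and coworkers \cite{fmbg} extended the derivation to general
exponents and wrote it out for any number of collinear increments. They also
noted that it fails empirically for $r$ close to $R$. These derivations
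concern a process indexed by scale, and we recall below why that process does
not come from a velocity field.

One may therefore ask whether any random field combines the fusion rules with
anomalous scaling, incompressibility and the four-fifths law. To our knowledge
even the last three properties have not been proved together. The
incompressible multifractal fields of Robert and Vargas \cite{rv} carry no
energy flux. For the field of Pereira, Garban and Chevillard \cite{pgc}, a
flux is supported by simulation and by perturbation theory. Skewed
multifractal processes on the line were built by Muzy \cite{muzy} and, subject
to a sign condition checked numerically, by Chevillard and coworkers
\cite{cgrv}. Recently Hamzehloo \cite{ham} characterised the exponents of
bounded one-scale distributions that obey the four-fifths law, and left open
their realisation by incompressible fields.

In this paper we construct such a field and calculate its multi-scale
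correlations. We set $L=1$ and allow any exponents of the form
\begin{equation}
\zeta(p)=hp+\int(1-w^p)\,\rho(dw),\qquad \zeta(3)=1,\label{class}
\end{equation}
where $h\ge0$ and $\rho$ is a positive measure on $(0,1)$. Yakhot's exponents
$\zeta(p)=Ap/(B+p)$, with $B>0$ and $A=1+B/3$, correspond to $h=0$ and
$\rho(dw)=ABw^{B-1}dw$. Those of She and Leveque \cite{sl} correspond to
$h=1/9$ and a mass $2$ at $w=(2/3)^{1/3}$. Given scales
$r_1<\dots<r_k<r_{k+1}=1$ and orders $p_1,\dots,p_k\ge1$, put $m_0=0$,
$m_j=p_1+\dots+p_j$ and
\begin{equation}
Z=\prod_{j=1}^k r_j^{\zeta(m_j)-\zeta(m_{j-1})},\qquad
\Delta=\min_{j\le k}\ln\frac{r_{j+1}}{r_j},\qquad
\theta=\min\Big\{\frac{1-\zeta(2)}2,\ \zeta'(m_k)\Big\}>0 .\label{Z}
\end{equation}
For integer $p_j$, a {\it cluster} $\X_j(r_j)$ is a product of $p_j$
increments $v\cdot[\bu(r_j\xi')-\bu(r_j\xi)]$. The vectors $v,\xi,\xi'$ lie in
the unit ball and may differ from factor to factor. Constants implied by
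$O(\cdot)$ and $\lesssim$ depend only on the field and on the orders. We prove
that {\it for every $\zeta$ in (\ref{class}) and every $\epsilon>0$ there is a
homogeneous, isotropic, divergence-free random field on $\mathbb R^3$, with
finite moments of all orders, which has the following five properties.}

(i) The correlation of nested clusters factorises:
\begin{equation}
\Big\langle\prod_{j=1}^k\X_j(r_j)\Big\rangle
=Z\Big[\prod_{j=1}^k\Phi_{m_{j-1}}(\X_j)+O(e^{-\theta\Delta/4})\Big].
\label{main}
\end{equation}
The amplitude $\Phi_m(\X)$ is given by (\ref{amp}) below. It depends on the
finer clusters only through their total order $m$.

(ii) Let $\Phi_{m,q}$ be the amplitude of the cluster $(\delta_ru)^q$. Then
$\Phi_{m,q}\neq0$ for all integers $m\ge0$ and $q\ge2$. Hence
$S_p(r)/r^{\zeta(p)}\to\Phi_{0,p}\ne0$ for every integer $p\ge2$, even or odd.
For $p,q\ge2$ the ratio of the two sides of (\ref{fusion}) tends to
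$\Phi_{0,p}\Phi_{p,q}/\Phi_{0,p+q}\neq0$ as $r/R\to0$ and $R\to0$.

(iii) The four-fifths law holds: $S_3(r)=-\frac45\epsilon r+O(r^3)$.

(iv) For integers $p,q\ge1$ the inertial-range function
$f_{p,q}(t)=\lim_{R\to0}R^{-\zeta(p+q)}{\cal F}_{p,q}(tR,R)$ satisfies, as
$t\to0$,
\begin{equation}
f_{p,q}(t)=\Phi_{0,p}\Phi_{p,q}\,t^{\zeta(p)}
+\frac q2\,\Phi_{0,p+1}\Phi_{p+1,q-1}\,t^{\zeta(p+1)}+o(t^{\zeta(p+1)}),
\label{sub}
\end{equation}
where $\Phi_{m,0}=1$ and $\Phi_{m,1}=0$.

(v) For all real $p_j\ge1$, and all scales with $\Delta\ge\ln2$,
\begin{equation}
Z\lesssim\Big\langle\prod_{j=1}^k|\delta_{r_j}u|^{p_j}\Big\rangle\lesssim Z.
\label{abs}
\end{equation}

We begin with the reason for giving up the Markov hypothesis. In terms of
moments, Yakhot's equation for the PDF of $\delta_ru$ reads
\begin{equation}
(p+B)\frac{dS_p}{dr}=\frac{Ap}{r}S_p+{\rm const}\times p(p-1)S_{p-1}.
\end{equation}
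The last term is proportional to $u_{rms}/L$ and breaks Galilean invariance.
In \cite{drt} the conditional PDF obeys the same equation. For $p=1$ the last
term is absent, so
$\langle\delta_ru|\delta_Ru\rangle=(r/R)^{\zeta(1)}\delta_Ru$ and
${\cal F}_{1,1}(R/2,R)=2^{-\zeta(1)}S_2(R)$. In a homogeneous field, however,
$\delta_Ru$ is the sum of two increments over $R/2$ with equal mean squares.
This gives ${\cal F}_{1,1}(R/2,R)=S_2(R)/2$, a case of the lowest Ward
identity of \cite{bbt}. The two formulas agree only if $\zeta(1)=1$, which is
the Burgers limit $B=0$.

We therefore keep the Markov process only as the amplitude of localised
eddies. The ingredients are known. The amplitude is a Poisson cascade
\cite{bm,bacry} in three dimensions \cite{chainais}, whose own correlations
follow from the overlap of cones \cite{bacry,schmiegel}. Sums of waveforms
with cascade amplitudes appear in \cite{benzi93,malara,muzy}, and Poisson sums
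of vortices in \cite{fg}. What we add is the analysis of their combination. We
use two standard formulas for a Poisson process of intensity $\mu$
\cite{last}:
\begin{equation}
\Big\langle\prod_ef(e)\Big\rangle=\exp\int(f-1)\,d\mu,\qquad
\Big\langle\prod_i\sum_ef_i(e)\Big\rangle
=\sum_\pi\prod_{b\in\pi}\int\prod_{i\in b}f_i\,d\mu .\label{poisson}
\end{equation}
The first holds for $0\le f\le1$. In the second, $\pi$ runs over the
partitions of the indices into blocks $b$, and the integrals must converge
absolutely. We also use that $\zeta$ is concave and strictly increasing, with
$\zeta(0)=0$. Thus $\zeta$ is subadditive, $\zeta(p)/p$ does not increase, and
$\zeta(1)<\zeta(2)<1$.

Let $\omega=4\pi/3$. Take Poisson points
$(z,s,w)\in\mathbb R^3\times(0,1)\times(0,1)$ with intensity
$dz\,ds\,\rho(dw)/(\omega s^4)$, and define the cascade
\begin{equation}
a(y,\ell)=\ell^h\prod_{\ell<s<1,\ |z-y|<s}w .
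\end{equation}
At fixed $y$ this is a Markov process in $\ln(1/\ell)$, with
$\langle a^p\rangle=\ell^{\zeta(p)}$. For Yakhot's exponents its
Kramers--Moyal coefficients are
$\frac{a^n}{n!}\int(w-1)^n\rho(dw)=(-1)^nAa^n/[(B+1)\cdots(B+n)]$. These are
the Galilean invariant coefficients of \cite{drt}, whose interpretation as a
jump process is known \cite{nick}.

Next let $\phi$ be a smooth divergence-free vector field supported in the
closed unit ball. An {\it eddy} $e=(y,\ell,{\cal O})$ has a centre $y$, a size
$\ell$ and an orientation ${\cal O}\in O(3)$. Independently of the cascade,
take a Poisson process of eddies with $\ell<1$ and intensity
$d\mu=\kappa\,dy\,d\ell\,d{\cal O}/\ell^4$, where $\kappa>0$ and $d{\cal O}$
is normalised Haar measure. The velocity is
\begin{equation}
\bu(x)=\sum_ea(y,\ell)\,\phi_e(x),\qquad
\phi_e(x)={\cal O}\,\phi\big({\cal O}^{-1}(x-y)/\ell\big).\label{field}
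\end{equation}
The eddies covering a given point have measure $\kappa\omega\,d\ell/\ell$, and
$\int_0^1\ell^{\zeta(1)}d\ell/\ell<\infty$. The series therefore converges
absolutely, almost surely, at each fixed point and in $L^1_{\rm loc}$. Every
term is divergence-free, so $\bu$ is divergence-free as a distribution. It is
homogeneous and isotropic because both point processes are. Moreover
\begin{equation}
\int\phi_e(x)\,d{\cal O}=0,\label{mean}
\end{equation}
since this average is a smooth radial field about $y$ with no flux through any
sphere. Properties (i), (iv) and (v) will hold for all $\phi\ne0$ and
$\kappa>0$. We choose $\phi$ and $\kappa$ when we come to (ii) and (iii).

We first need the correlations of the cascade. Let $E$ be a finite family of
centres $y_i$ and sizes $\ell_i$, not necessarily distinct, with weights
$n_i\ge1$ of sum $n$. For $m\ge0$ put
\begin{equation}
g_{m,E}(s)=\int\frac{dz}{\omega s^3}\,
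\zeta\Big(m\one[|z|<s]+\sum_in_i\one[\ell_i<s,\ |z-y_i|<s]\Big).
\end{equation}
The first formula in (\ref{poisson}) gives, for sizes below $1$,
\begin{equation}
G(E)\equiv\Big\langle\prod_ia(y_i,\ell_i)^{n_i}\Big\rangle
=\exp\Big(-\int_0^1g_{0,E}(s)\frac{ds}s\Big).
\end{equation}
Its counterpart with no outer scale, and with an extra weight $m$ at the
origin, is defined for all sizes by
\begin{equation}
H_m(E)=\exp\Big(-\int_0^\infty
\big[g_{m,E}(s)-\zeta(m+n\one[s>1])\big]\frac{ds}s\Big).
\end{equation}
These functions have four properties.

(a) Moving $y_i$ by a distance $d$ changes $g_{m,E}(s)$ only for $s>\ell_i$,
and then by $O(d/s)$. Indeed the two balls differ by a volume at most
$2\pi s^2d$. In particular the integral defining $H_m$ converges.

(b) Let $\bar N=m+\sum_in_i\one[\ell_i<s]$. Concavity gives
$\bar N\zeta(N)\ge N\zeta(\bar N)$ for $0\le N\le\bar N$, and integration over
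$z$ gives $g_{m,E}(s)\ge\zeta(\bar N)$. Equality holds when all $y_i=0$. So
$G$ and $H_m$ are largest for this concentric family, and for it $G=H_0$.

(c) Multiplying all centres and sizes by $r$ multiplies $H_m(E)$ by
$r^{\zeta(m+n)-\zeta(m)}$, as the substitution $s\to rs$ shows.

(d) Let $E'$ have total weight $n'$, sizes at most $D$, and centres within $d$
of the origin. Let $E''$ have sizes at least $D$. The combination
$g_{m,E'\cup E''}-g_{m,E'}-g_{m+n',E''}+\zeta(m+n')$ vanishes for $s<D$. It
also vanishes for $s>D$ once the centres of $E'$ are moved to the origin, so
by (a) it is $O(d/s)$ there. Integrating, we find
\begin{equation}
H_m(E'\cup E'')=H_m(E')\,H_{m+n'}(E'')\,\exp O(d/D).\label{factor}
\end{equation}
In the same way $G(E')=H_0(E')\exp O(d)$ when the sizes are below $1$.

We now come to the estimate on which the proofs rest. Attach a reference
length $\bar r_i$ to each member of $E$, and write $\lambda_i=\ln(1/\bar r_i)$
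and $\tau_i=\ln(1/\ell_i)$. Let $\bar Z$ be the value of $H_m$ for the
concentric family of sizes $\bar r_i$. If $m=0$ and a total weight $p_j$ has
reference length $r_j$, then $\bar Z$ is the $Z$ of (\ref{Z}). At each
logarithmic scale $\lambda\in\mathbb R$ define
\[
M=m+\sum_in_i\one[\lambda<\lambda_i],\qquad
N_-=\sum_in_i\one[\tau_i\le\lambda<\lambda_i],\qquad
N_+=\sum_in_i\one[\lambda_i\le\lambda<\tau_i].
\]
Thus $N_-$ counts members that are too large, and $N_+$ members that are too
small. At $s=e^{-\lambda}$ we have $\bar N=M-N_-+N_+$. Also
$\prod_i\min(1,\bar r_i/\ell_i)^{n_i}=\exp(-\int N_-d\lambda)$. Hence (b)
gives
\begin{equation}
W\equiv H_m(E)\prod_i\min(1,\bar r_i/\ell_i)^{n_i}
\le\bar Z\exp\Big(-\int c\,d\lambda\Big),\qquad
c=\zeta(M-N_-+N_+)-\zeta(M)+N_- .\label{cost}
\end{equation}
By concavity and subadditivity,
\begin{equation}
c\ge N_--\zeta(N_-)+\zeta'(m+n)N_+ .\label{cost2}
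\end{equation}
Since $N_-$ is zero or at least $1$, we have $\zeta(N_-)\le\zeta(1)N_-$. In
every application $m+n\le m_k$, so $c\ge\theta(N_-+N_+)$ and
\begin{equation}
W\le\bar Z\exp\Big(-\theta\sum_in_i|\tau_i-\lambda_i|\Big).\label{key}
\end{equation}
By (b), both bounds also hold with $G$ in place of $H_0$. They say that each
increment is tied exponentially to eddies of its own size, whatever the other
increments do.

We can now prove (i). Let $X_i$ be the individual increments, regarded as
linear functionals of the field. Apply the second formula in (\ref{poisson})
to the eddies and then average over the cascade. This gives the exact
expression
\begin{equation}
\Big\langle\prod_iX_i(\bu)\Big\rangle=\sum_\pi\int_{\ell_b<1}G(E)
\prod_{b\in\pi}\Big[d\mu(e_b)\prod_{i\in b}X_i(\phi_{e_b})\Big].\label{exact}
\end{equation}
Here $E$ contains one copy of $e_b$, of unit weight, for each $i\in b$. For a
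single cluster taken at $r=1$ we define
\begin{equation}
\Phi_m(\X)=\sum_\pi\int_{\ell_b<\infty}H_m(E)
\prod_{b\in\pi}\Big[d\mu(e_b)\prod_{i\in b}X_i(\phi_{e_b})\Big].\label{amp}
\end{equation}
Give each increment the scale of its cluster as reference length. Then
$|X_i(\phi_e)|\lesssim\min(1,\bar r_i/\ell)$, and $X_i(\phi_e)=0$ unless $e$
covers one of the two end points. Such eddies have measure at most
$2\kappa\omega\,d\tau$. After integration over centres and orientations, the
absolute value of each integrand is therefore bounded by a constant times the
right side of (\ref{key}), with one variable $\tau_b$ for each block. All the
integrals converge absolutely. By (\ref{mean}), partitions with a one-element
block contribute nothing, and we discard them from now on. In particular
$\Phi_{m,1}=0$.

Call the {\it window} the region where $|\tau_i-\lambda_i|\le\Delta/4$ for all
$i$. By (\ref{key}) its complement contributes $O(Ze^{-\theta\Delta/4})$ to
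(\ref{exact}). A block containing increments from two clusters cannot lie in
the window, because their $\lambda_i$ differ by at least $\Delta$. So in the
window $\pi$ is a union of partitions of the separate clusters, and
$E=E_1\cup\dots\cup E_k$ accordingly. The sizes in $E_j$ lie between
$r_je^{-\Delta/4}$ and $r_je^{\Delta/4}$, and the centres lie within
$2r_je^{\Delta/4}$ of the origin. Repeated use of (d) gives
\[
G(E)=\big[1+O(e^{-\Delta/2})\big]\prod_jH_{m_{j-1}}(E_j).
\]
The sum and the integral now factorise over the clusters. Rescale the eddies
of the $j$th factor by $r_j$. The measure $\mu$ is invariant, and (c) produces
$r_j^{\zeta(m_j)-\zeta(m_{j-1})}$. What remains is (\ref{amp}) restricted to
$|\tau_b|\le\Delta/4$. By (\ref{key}), removing this restriction costs
$O(e^{-\theta\Delta/4})$. This proves (\ref{main}).

For (ii) we must exclude cancellations, which could occur at odd orders. A
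partition with $l$ blocks carries the factor $\kappa^l$, so $\Phi_{m,q}$ is a
polynomial in $\kappa$. Its linear term $\kappa J_{m,q}(\phi)$ comes from a
single eddy of weight $q$. Put $\alpha=\zeta(m+q)-\zeta(m)$, so that
$0<\alpha<q$. By (a)--(c), for this eddy $H_m=\ell^\alpha\gamma(|y|/\ell)$,
where $\gamma$ is continuous, $0<\gamma\le1$ and $\gamma(0)=1$. In the
variables $z=-{\cal O}^{-1}y/\ell$ and $z'={\cal O}^{-1}(\hx-y)/\ell$ we get
\begin{equation}
J_{m,q}(\phi)=\frac1{4\pi}\iint dz\,dz'\,\gamma(|z|)\,
\frac{\{\hn\cdot[\phi(z')-\phi(z)]\}^q}{|z'-z|^{3+\alpha}},\qquad
\hn=\frac{z'-z}{|z'-z|}.\label{J}
\end{equation}
We claim that $J_{m,q}$ does not vanish for all profiles $\phi$. For even $q$
this is clear, so let $q\ge3$ be odd. Let $I(\phi)$ be (\ref{J}) with
$\gamma\equiv1$. By dominated convergence,
$\eta^{\alpha-3}J_{m,q}(\phi(\cdot/\eta))\to I(\phi)$ as $\eta\to0$. It is
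thus enough to find a smooth divergence-free $\phi$, with any compact support,
such that $I(\phi)\ne0$.

Take $\psi=(\partial_2F,-\partial_1F,0)$, with $F\neq0$ smooth and compactly
supported. Let $\chi$ be a smooth divergence-free field whose compact support
is disjoint from that of $\psi$. The term of $I(\psi+\beta\chi)$ linear in
$\beta$ has the coefficient
\[
\frac q{2\pi}\int\chi(z')\cdot V(z')\,dz',\qquad
V(z')=\int\frac{\hn\,[\hn\cdot\psi(z)]^{q-1}}{|z'-z|^{3+\alpha}}\,dz .
\]
As $T\to\infty$, $T^{3+\alpha}V(Tz')$ converges locally uniformly on $z'\ne0$
to
\[
V_\infty(z')=\frac{z'}{|z'|^{4+\alpha}}\,Q\Big(\frac{z'}{|z'|}\Big),\qquad
Q(v)=\int[v\cdot\psi(z)]^{q-1}dz .
\]
Since $q-1$ is even, $Q$ is positive along the first axis. It vanishes along
the third. A radial field whose magnitude depends on direction has nonzero
curl, so $\int V_\infty\cdot\nabla\times\Xi\,dz'\ne0$ for some smooth $\Xi$
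with compact support away from the origin. For large $T$, the choice
$\chi(z')=(\nabla\times\Xi)(z'/T)$ makes $I(\psi+\beta\chi)$ a nonconstant
polynomial in $\beta$. This proves the claim.

The smooth divergence-free profiles supported in the closed unit ball form a
Fr\'echet space. On it each $J_{m,q}$ is a continuous nonzero polynomial, so
its zero set is closed and has empty interior. By Baire's theorem, all the
$J_{m,q}$ with $m\ge0$ and $q\ge2$ are nonzero for a dense set of profiles.
Fix such a profile. Each $\Phi_{m,q}$ is then a nonzero polynomial in
$\kappa$, and (ii) holds for every $\kappa$ outside a countable set.

Property (iii) follows at once. Only the one-block partition contributes to
$S_3$, and for it $G=H_0=\ell^{\zeta(3)}=\ell$. Hence $S_3(r)$ differs from
$\Phi_{0,3}\,r$ only through the missing eddies with $\ell>1$. Their
contribution is
$\lesssim\int_1^\infty\ell\,(r/\ell)^3d\ell/\ell=r^3/2$. Multiplying $\phi$ by
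a suitable nonzero real number makes $\Phi_{0,3}=-\frac45\epsilon$ and
preserves (ii).

We turn to the subleading term (iv). By (i) with $k=1$, $f_{p,q}(t)$ is
(\ref{amp}) with $m=0$, for $p$ {\it fine} increments of length $t$ and $q$
{\it coarse} increments of length $1$. Take these as reference lengths, so
that $\bar Z=t^{\zeta(p)}$, and put
\[
\sigma=\min\{\zeta(p+2),\,1+\zeta(p-1)\}-\zeta(p).
\]
Because $\zeta(p+1)-\zeta(p-1)\le\zeta(2)<1$, we have
$\zeta(p+1)-\zeta(p)<\sigma<1$. For $0<\lambda<\ln(1/t)$ we have $M=p$, and
(\ref{cost}) shows that
\begin{equation}
c\ge\sigma\quad\hbox{whenever $M=p$ and either $N_-\ge1$ or $N_+\ge2$}.
\label{gap}
\end{equation}
Suppose that a weight obeys (\ref{key}) up to a constant and is also
$O(t^{\zeta(p)+\sigma})$. Multiply the first bound to a small power $\beta>0$
by the second to the power $1-\beta$. The result is integrable, and its
integral is $O(t^{\zeta(p)+(1-\beta)\sigma})=o(t^{\zeta(p+1)})$. Such a weight
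is therefore negligible. Call a block {\it mixed} if it contains both fine and
coarse increments. There are three kinds of partition.

First suppose that at least two coarse increments lie in mixed blocks. At each
$\lambda\in(0,\ln(1/t))$, either some mixed block has $\tau_b\le\lambda$, and
$N_-\ge1$, or none has, and $N_+\ge2$. By (\ref{gap}),
$W\le t^{\zeta(p)+\sigma}$, so these partitions are negligible.

Next suppose that no block is mixed, so that $E$ consists of a fine family
$E'$ and a coarse family $E''$. Let $d$ be the largest of $t$ and the sizes in
$E'$. Let $D$ be the smallest of $1$ and the sizes in $E''$. Then $N_-\ge1$ on
$(\ln(1/d),\ln(1/t))$. Also $N_+\ge2$ on $(0,\ln(1/D))$, since blocks have at
least two elements. Let $\tilde W$ be $W$ with $H_0(E)$ replaced by
$H_0(E')H_p(E'')$. Apply (\ref{cost}) and (\ref{gap}) to $W$, and separately
to the two factors of $\tilde W$. This gives
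\[
W\le t^{\zeta(p)+\sigma}\max(1,D/d)^\sigma,\qquad
\tilde W\le t^{\zeta(p)+\sigma}(D/d)^\sigma .
\]
If $d>D$, both are at most $t^{\zeta(p)+\sigma}$. If $d\le D$, then
(\ref{factor}) gives
$|W-\tilde W|\lesssim(d/D)\tilde W\le t^{\zeta(p)+\sigma}$, because the
centres of $E'$ lie within $2d$ of the origin and $\sigma<1$. Both weights
obey (\ref{key}), so their difference is negligible. With $H_0(E')H_p(E'')$ in
place of $H_0(E)$, these partitions sum exactly to
$\Phi_{0,p}\Phi_{p,q}t^{\zeta(p)}$.

Finally suppose that exactly one coarse increment $X_*$ lies in a mixed block.
It can be chosen in $q$ ways. Give it the reference length $t$, so that now
$\bar Z=t^{\zeta(p+1)}$. It is bounded but does not supply the factor
$\min(1,t/\ell)$, which lowers $c$ by $1$ wherever $X_*$ is counted in $N_-$.
At those scales $N_-\ge2$, since a fine increment shares its eddy, and then
\[
N_--1-\zeta(N_-)\ge\tfrac12[1-\zeta(2)]N_-\ge\theta N_- .
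\]
By (\ref{cost2}), the bound (\ref{key}) survives. The window argument used for
(i) thus applies with $\Delta=\ln(1/t)$ and with $X_*$ placed in the fine
cluster. For small $t$, an eddy of that cluster in the window cannot reach the
point $\hx$, so $X_*(\phi_e)=-\hx\cdot\phi_e(0)$. These partitions therefore
give $[q\Psi\,\Phi_{p+1,q-1}+o(1)]\,t^{\zeta(p+1)}$. Here $\Psi$ is
(\ref{amp}) with $m=0$ for the product $-(\delta_1u)^p\,\hx\cdot\bu(0)$, and
it converges by the same bound. The inversion
$(y,{\cal O})\to(\hx-y,-{\cal O})$ preserves $\mu$, $H_0$ and the increment
$\hx\cdot[\phi_e(\hx)-\phi_e(0)]$. It turns $-\hx\cdot\phi_e(0)$ into
$\hx\cdot\phi_e(\hx)$. Adding the two expressions for $\Psi$ gives
$2\Psi=\Phi_{0,p+1}$, which proves (\ref{sub}).

It remains to prove (v). Let $\sum^{(j)}$ run over the eddies that cover $0$
or $r_j\hx$, and put
\[
U_j(e)=a(y,\ell)\min(1,r_j/\ell),\qquad
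K_j(e)=\exp(-\theta|\ln(\ell/r_j)|).
\]
Then $|\delta_{r_j}u|\lesssim\sum^{(j)}U_j$. With the eddies held fixed,
(\ref{key}) bounds the cascade average of $\prod_jU_j(e_j)^{p_j}$ by
$Z\prod_jK_j(e_j)^{p_j}$. Apply Minkowski's inequality to one sum at a time,
with the other factors as a weight, and then average over the eddies:
\[
\Big\langle\prod_j\Big({\textstyle\sum^{(j)}}U_j\Big)^{p_j}\Big\rangle
\le Z\Big\langle\prod_j\Big({\textstyle\sum^{(j)}}K_j\Big)^{p_j}\Big\rangle .
\]
The $l$th cumulant of the Poisson sum $\sum^{(j)}K_j$ is at most
$4\kappa\omega/(l\theta)$, whatever $r_j$ is. Its moments are thus bounded
uniformly, and H\"older's inequality gives the upper bound in (\ref{abs}).
With $k=1$ and $r_1=1$, the same argument shows that all moments of $\bu(0)$
are finite.

For the lower bound, let ${\cal A}_j$ be the set of eddies with
$r_j/10<\ell<r_j/5$ and $|\hx\cdot\phi_e(r_j\hx)|>\frac12\max|\phi|$. Its
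measure $\mu_0$ is positive, finite and independent of $r_j$. An eddy of
${\cal A}_j$ covers $r_j\hx$, but neither $0$ nor any other $r_i\hx$, since
these points are at least $r_j/2$ away. Condition on the cascade and on the
eddies outside all the ${\cal A}_i$. The $k$ increments are then independent,
and $\delta_{r_j}u$ is a constant $Y_j$ plus the contribution of ${\cal A}_j$.
Keep only the events that ${\cal A}_j$ holds no eddy or one eddy. The
conditional mean of $|\delta_{r_j}u|^{p_j}$ is then at least
\[
e^{-\mu_0}\Big(|Y_j|^{p_j}
+\int_{{\cal A}_j}|Y_j+a\,\hx\cdot\phi_e(r_j\hx)|^{p_j}d\mu\Big)
\gtrsim\int_{{\cal A}_j}a^{p_j}d\mu ,
\]
where we used $|Y|^p+|Y+x|^p\ge2^{1-p}|x|^p$. The average in (\ref{abs}) is
therefore at least a constant times the integral of $G$, with weights $p_j$,
over ${\cal A}_1\times\dots\times{\cal A}_k$. On this set $|y_j|\le11\ell_j$.
By (a), moving the centres to the origin changes $\ln G$ by $O(1)$. So $G$ is
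comparable to $\prod_j\ell_j^{\zeta(m_j)-\zeta(m_{j-1})}$, and hence to $Z$.
This completes the proof.

Equation (\ref{main}) contains the two hypotheses from which the fusion rules
were deduced in \cite{lp}. The case $k=1$ is scale invariance. Universality is
the fact that the finest cluster enters through the same amplitude
$\Phi_0(\X_1)$ as in its own correlation function. The product $Z$ is the one
obtained from the Markov hypothesis \cite{drt,fmbg}, but it now belongs to a
field, so every Ward identity holds automatically. Equation (\ref{sub}) shows
where the Markov answer fails. For $p=1$ the term $t^{\zeta(1)}$ is absent and
the expansion starts at order $t^{\zeta(2)}$, as anticipated in \cite{bbt},
although $t^{\zeta(1)}$ does govern the absolute moment. For $q=1$ the leading
term is that of $\frac12S_{p+1}(r)$. For $p\ge2$ and $q\ge3$ the relative
correction to the fusion rule is exactly of order
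$(r/R)^{\zeta(p+1)-\zeta(p)}$. In Yakhot's model this exponent is
$AB/[(B+p)(B+p+1)]$. For $B=20$ and $p=2$ it equals $10/33$, so a decade of
scale separation only halves the correction, and at higher orders the decay is
slower still.

The field (\ref{field}) is not a solution of the Navier--Stokes equation. Its
exponents are an input, its amplitudes depend on $\phi$ and $\kappa$, and it
is not designed to reproduce the $u_{rms}/L$ term of Yakhot's equation. Its
increments are unbounded, so the question of \cite{ham} is answered here for
the class (\ref{class}) with finite moments in place of boundedness. The
identity $\Phi_{m,1}=0$ reflects the independence of the orientations from the
cascade. It removes the term $t^{\zeta(3)}$ from $f_{2,2}$, where the analysis
of \cite{bbt} allows one. Letting the multipliers depend on the strain of the
larger eddies could produce such a term, and it would be interesting to know
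whether (\ref{main}) persists in that case.

\end{document}
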